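\documentclass[11pt, a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath, amssymb}

\title{Exact radiated power of an Unruh-DeWitt detector in periodic motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The late-time quantum radiated power of a harmonic-oscillator Unruh-DeWitt detector, coupled to a massless scalar field in (3+1)D Minkowski space, is obtained analytically for an arbitrary periodic worldline, to all orders in the coupling and without a cutoff. Its average over a cycle is shown to be strictly positive in every direction. At high acceleration it obeys a Larmor formula, with a mean squared charge proportional to an explicit Unruh-like temperature, and grows as the cube of the frequency of the motion. At low acceleration interference removes the Larmor term and leaves a fourth-power law, whose angular distribution is found in closed form. An exact sum rule shows that every sufficiently fast linear oscillation produces negative radiated power. For the Chen-Tajima worldline we derive the two leading terms of the high-harmonic tail. The temperature read off from this tail approaches the averaged proper acceleration, as Lin suggested on numerical grounds, but it is independent of the detector and the tail is not Planckian.}

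\begin{document}
\maketitle

\section{Introduction}

The Minkowski vacuum acts on a detector with constant proper acceleration $a$ as a heat bath at temperature $a/2\pi$ \cite{Un76}. One proposed test of this effect is to observe the radiation of a particle driven back and forth by an intense laser \cite{CT99, SSH06}. The difficulty is that the emitted field interferes with the vacuum fluctuations that caused the emission. For an Unruh-DeWitt (UD) detector the cancellation is complete under uniform acceleration in (1+1)D \cite{Gr86, RSG91} and at rest in (3+1)D \cite{HH19}. Under uniform acceleration in (3+1)D a remainder survives \cite{LH06, IYZ13, Iso17}. All these exact results use the stationarity of the motion.

The closest work to ours is that of Lin \cite{Lin17}, who computed numerically the power radiated by a harmonic-oscillator detector on the oscillatory worldline of Chen and Tajima \cite{CT99}. He found that the signal of the Unruh effect is pronounced at high averaged acceleration $\bar a$ and suppressed at low $\bar a$, and that the power is negative during part of each cycle. He also fitted the high harmonics to a black-body curve, and suggested that its temperature tends to $\bar a$ in the ultrarelativistic limit.

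Related studies concern the temperature inside an oscillating detector \cite{DLMH13, WGBT26} or the radiation of a uniformly accelerated electron \cite{LH26}. In work on the dynamical Casimir effect, the emission by a small moving body has been treated in the long-wavelength limit \cite{KN99}, or perturbatively in the displacement or the coupling \cite{MGK13, MIM18, FJO19}. We know of no analytic treatment of the detector's power for relativistic, non-stationary motion at finite coupling. Here we give one for all periodic worldlines, linear or not, and use it to turn the numerical observations above into quantitative laws with error estimates.

In Section \ref{SecRen} we cancel the singularities of the correlators once for all worldlines and obtain the power formula (\ref{main}). In Section \ref{SecPower} we prove that the averaged power is strictly positive, derive the laws (\ref{fast}) and (\ref{slowang}) at high and low acceleration, and obtain the sum rule (\ref{sumrule}) for the negative power. The high harmonics are given by (\ref{tail}) in Section \ref{SecHHG}, and Section \ref{SecSum} is a summary. Two longer calculations are placed in the appendices.

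\section{Renormalized correlators and stress-energy tensor}
\label{SecRen}

We use the model of Refs.~\cite{LH06, Lin17},
\begin{equation}
 S=-\frac12\int d^4x\,\partial_\mu\Phi\,\partial^\mu\Phi
 +\int d\tau\left[\frac12\left(\dot Q^2-\Omega_0^2Q^2\right)+\lambda_0 Q\,\Phi(z(\tau))\right],
\end{equation}
with signature $(-+++)$, natural units, and the field initially in the Minkowski vacuum. The worldline is smooth, timelike and periodic:
\begin{equation}
 {\bf z}(\tau+\tau_p)={\bf z}(\tau),\qquad z^0(\tau+\tau_p)=z^0(\tau)+t_p,\qquad \omega_0\equiv 2\pi/t_p .
\end{equation}
We exclude a detector at rest, so $\tau_p<t_p$. We write $v^\mu=\dot z^\mu$ and $a^\mu=\ddot z^\mu$, and $[f]_x$ denotes the average of $f$ over a cycle with respect to the variable $x$. Whenever $\omega_0$ is varied, the shape of the motion is kept fixed by rescaling the worldline, so the acceleration is proportional to $\omega_0$.

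For a unit vector ${\bf n}$ define
\begin{equation}
 u(\tau)=z^0-{\bf n}\cdot{\bf z},\qquad \kappa=\dot u>0,\qquad D=1/\kappa,\qquad b=\dot\kappa/\kappa .
\end{equation}
Here $u$ is the retarded time $t-r$ of a distant observer in the direction ${\bf n}$, and $D$ is the Doppler factor. In the detector's rest frame, $-b$ is the component of the acceleration along the line of sight.

\subsection{Late-time solution}

Let $\gamma=\lambda_0^2/8\pi$ and let $\Omega_r$ be the renormalized frequency. As in Ref.~\cite{Lin17} we take $0<\gamma<\Omega_r$ and put $\Omega=\sqrt{\Omega_r^2-\gamma^2}$. At late times the Heisenberg operators are \cite{LH06}
\begin{equation}
 \hat Q(\tau)=\lambda_0\int_0^\infty d\sigma\,K(\sigma)\,\hat\Phi^{[0]}(z(\tau-\sigma)),\qquad
 \hat\Phi(x)=\hat\Phi^{[0]}(x)+\frac{\lambda_0\hat Q(\tau)}{4\pi{\cal R}},
 \label{sol}
\end{equation}
with $K(\sigma)=\Omega^{-1}e^{-\gamma\sigma}\sin\Omega\sigma$. Here $\hat\Phi^{[0]}$ is the free field, and the field point is labeled by its retarded coordinates, $x=z(\tau)+{\cal R}\,(1,{\bf n})/\kappa(\tau)$.

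The propagator solves $K''+2\gamma K'+\Omega_r^2K=0$, so $K'^2+\Omega_r^2K^2\le1$. We will use
\begin{equation}
 |K'|\le1,\quad |K''|\le3\Omega_r,\quad |K|\le\min(\sigma,\Omega_r^{-1}),\quad
 \int_0^\infty\! K\,d\sigma=\frac1{\Omega_r^2},\quad \int_0^\infty\!\sigma K\,d\sigma=\frac{2\gamma}{\Omega_r^4}.
 \label{Kprop}
\end{equation}

Let $G_{\rm ren}=G^{[11]}+G^{[01]}+G^{[10]}$ be the two-point function of $\hat\Phi$ minus that of $\hat\Phi^{[0]}$, where the label $1$ refers to the retarded field in (\ref{sol}). The differential radiated power is defined as in Ref.~\cite{Lin17}:
\begin{equation}
 {\cal F}(u,{\bf n})\equiv\frac{d{\cal P}}{d\Omega_{\rm II}}
 =-\lim_{r\to\infty}\lim_{x'\to x}\frac{r^2}{2}\,{\rm Re}\,(\partial_t\partial_{r'}+\partial_r\partial_{t'})\,G_{\rm ren}(x,x').
 \label{Fdef}
\end{equation}

\subsection{Cancellation of the singularities}

Let $\rho^2(\tau,s)=-(z(\tau)-z(s))^2$. Then $-(x-z(s))^2=\rho^2+2{\cal R}\,(u(\tau)-u(s))/\kappa(\tau)$. The free Wightman function $W$ enters $G_{\rm ren}$ in two ways, and in each we separate the pole:
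\begin{align}
 W(z(\tau),z(s))&=\frac1{4\pi^2}\left(-\frac1{(\tau-s-i0)^2}+N(\tau,s)\right),\label{split1}\\
 {\cal R}\,W(x,z(s))&=-\frac1{8\pi^2}\left(\frac1{\tau-s-i0}+h_{\cal R}(\tau,s)\right),\label{split2}
\end{align}
where
\begin{equation}
 N=\frac1{(\tau-s)^2}-\frac1{\rho^2},\qquad
 h_{\cal R}=\left(\frac{u(\tau)-u(s)}{\kappa(\tau)}+\frac{\rho^2}{2{\cal R}}\right)^{-1}-\frac1{\tau-s}.
\end{equation}
The first subtraction is familiar from the theory of transition rates \cite{LS06, OM07}.

The ratio $\rho^2/(\tau-s)^2$ is minus the square of the mean four-velocity between $s$ and $\tau$. It is smooth, at least $1$, and equal to $1+O((\tau-s)^2)$. Likewise $(u(\tau)-u(s))/(\tau-s)$ is a mean of the positive periodic function $\kappa$. Hence $N$ and $h\equiv h_\infty$ are smooth and bounded with all their derivatives, and
\begin{equation}
 0\le N(\tau,s)\le(\tau-s)^{-2}. \label{Nbound}
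\end{equation}
When $s-\tau$ is bounded above and ${\cal R}$ is large, $h_{\cal R}$ is also smooth in $1/{\cal R}$, down to $1/{\cal R}=0$. Its derivatives grow at most polynomially in $\tau-s$.

The pole terms do not depend on the worldline. Put
\[
 \chi(\omega)=\int_0^\infty K(\sigma)e^{i\omega\sigma}d\sigma=\frac1{\Omega_r^2-\omega^2-2i\gamma\omega}.
\]
Using $(\sigma-i0)^{-1}=i\int_0^\infty e^{-i\omega\sigma}d\omega$, the contributions of the poles to ${\cal RR}'G^{[11]}$, ${\cal RR}'G^{[01]}$ and ${\cal RR}'G^{[10]}$ add up to
\begin{equation}
 \frac{\gamma}{4\pi^2}\int_0^\infty d\omega\,e^{-i\omega(\tau-\tau')}\left(4\gamma\omega|\chi|^2-i\chi^*+i\chi\right)=0,
 \label{FDR}
\end{equation}
since ${\rm Im}\,\chi=2\gamma\omega|\chi|^2$. This is the fluctuation-dissipation identity responsible for the cancellations in stationary motion \cite{IYZ13, HH19}.

What remains of $rr'G_{\rm ren}$ is real and symmetric. It is smooth in $t-r$, ${\bf x}/r$ and $1/r$, and in the primed variables, because $K$ decays exponentially. The limits in (\ref{Fdef}) can therefore be interchanged with each other and with the derivatives. Since ${\cal R}/r\to\kappa$, we obtain ${\cal F}=\partial_u\partial_{u'}{\cal G}|_{u'=u}$, where for ${\bf n}'={\bf n}$
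\begin{equation}
 {\cal G}(u,u')\equiv\lim rr'G_{\rm ren}
 =\frac{\gamma}{2\pi\kappa\kappa'}\left(C(\tau,\tau')-\frac{H(\tau,\tau')+H(\tau',\tau)}{2\pi}\right).
 \label{G}
\end{equation}
Here $\kappa'=\kappa(\tau')$, and
\begin{align}
 C(\tau,\tau')&=\frac{2\gamma}{\pi}\int_0^\infty d\sigma\int_0^\infty d\sigma'\,K(\sigma)K(\sigma')\,N(\tau-\sigma,\tau'-\sigma'),\label{C}\\
 H(\tau,\tau')&=\int_0^\infty d\sigma\,K(\sigma)\,h(\tau,\tau'-\sigma).\label{H}
\end{align}

The function $C$ is the excess of $\langle\hat Q(\tau)\hat Q(\tau')\rangle$ over its value for an inertial detector. Denote the coincidence limits of $C$, $\partial_\tau C$ and $\partial_\tau\partial_{\tau'}C$ by $C_{QQ}$, $C_{QP}$ and $C_{PP}$. Then $\langle\hat Q^2\rangle=\langle\hat Q^2\rangle_0+C_{QQ}$, with
\begin{equation}
 \langle\hat Q^2\rangle_0=\frac1\pi\int_0^\infty\frac{K(\sigma)}{\sigma}\,d\sigma
 =\frac1\pi\int_0^\infty\frac{dp}{p^2+2\gamma p+\Omega_r^2}\le\frac1{2\Omega_r}.
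 \label{Q0}
\end{equation}

To differentiate (\ref{G}), note that $\partial_u(f/\kappa)=\kappa^{-2}(\partial_\tau-b)f$. With $\Delta u=u(\tau)-u(\tau-\sigma)$,
\[
 (\partial_\tau-b)(\partial_{\tau'}-b)H\big|_{\tau'=\tau}
 =\int_0^\infty d\sigma\,(K'-bK)\left(\frac1{\sigma^2}+\frac b\sigma-\frac{\kappa^2}{(\Delta u)^2}\right).
\]
Now $(K'-bK)(\sigma^{-2}+b/\sigma)=K'/\sigma^2+b\,(K/\sigma)'-b^2K/\sigma$, and the last two terms integrate to $-b-\pi b^2\langle\hat Q^2\rangle_0$. We arrive at
\begin{equation}
 {\cal F}=\frac{\gamma}{2\pi\kappa^4}\left(b^2\langle\hat Q^2\rangle-2b\,C_{QP}+C_{PP}+\frac{b-{\cal I}}{\pi}\right),
 \label{main}
\end{equation}
where
\begin{equation}
 {\cal I}=\int_0^\infty d\sigma\left\{K'\left(\frac1{\sigma^2}-\frac{\kappa^2(1-b\sigma)}{(\Delta u)^2}\right)
 +\frac{b\,\kappa^2\,(K-\sigma K')}{(\Delta u)^2}\right\}.
 \label{I}
\end{equation}
Both terms of the integrand are regular at $\sigma=0$, since $\Delta u=\kappa\sigma(1-b\sigma/2+O(\sigma^2))$. Formula (\ref{main}) is exact. It needs neither the cutoffs nor the reference worldlines used in Ref.~\cite{Lin17}.

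\subsection{Correlators of the detector}

Applying $\partial_\tau^2+2\gamma\partial_\tau+\Omega_r^2$ to (\ref{C}) gives the closed system
\begin{align}
 \dot C_{QQ}&=2C_{QP},\nonumber\\
 \dot C_{QP}&=C_{PP}-2\gamma C_{QP}-\Omega_r^2C_{QQ}+2\gamma f_0,\label{mom}\\
 \dot C_{PP}&=-4\gamma C_{PP}-2\Omega_r^2C_{QP}+4\gamma f_1,\nonumber
\end{align}
where $f_0=\pi^{-1}\int_0^\infty K(\sigma)N(\tau,\tau-\sigma)\,d\sigma$, and $f_1$ is the same integral with $K'$ in place of $K$. All these functions are periodic. Averaging (\ref{mom}) gives
\begin{equation}
 [C_{QP}]_\tau=0,\qquad [C_{PP}]_\tau=[f_1]_\tau,\qquad \Omega_r^2[C_{QQ}]_\tau=[f_1+2\gamma f_0]_\tau .
 \label{avg}
\end{equation}

Define the temperature
\begin{equation}
 T=\frac1\pi\int_0^\infty d\sigma\left[\frac1{\sigma^2}-\frac1{\rho^2(\tau,\tau-\sigma)}\right]_\tau .
 \label{T}
\end{equation}
It is the zero-gap limit of the detailed-balance temperature of the cycle-averaged transition rate of Ref.~\cite{LS06}. It depends only on the worldline and scales as $\omega_0$. It is positive, because the integrand is non-negative and equals $\tau_p^{-2}-t_p^{-2}$ at $\sigma=\tau_p$.

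The function $J=K'+2\gamma K$ solves the same equation as $K$, with $J(0)=1$ and $J'=-\Omega_r^2K$. Hence $|J|\le1$, and an integration by parts gives $\pi^{-1}\int_0^\infty(1-J)\sigma^{-2}d\sigma=\Omega_r^2\langle\hat Q^2\rangle_0$. Combining this with (\ref{avg}), we find
\[
 \Omega_r^2\,[\langle\hat Q^2\rangle]_\tau=T+\frac1\pi\int_0^\infty d\sigma\,(1-J)\,[\rho^{-2}]_\tau .
\]
Since $\rho\ge\sigma$, it follows from (\ref{Q0}) that at every coupling
\begin{equation}
 T\le\Omega_r^2\,[\langle\hat Q^2\rangle]_\tau\le T+\Omega_r/2 .
 \label{equip}
\end{equation}

\section{Radiated power}
\label{SecPower}

Our example will be the Chen-Tajima (CT) worldline. With the time origin at a moment of maximal speed $V$, it reads
\begin{equation}
 z^\mu=\left(t,\,0,\,0,\,\omega_0^{-1}\sin^{-1}(V\sin\omega_0t)\right),\qquad V=\frac{2a_0}{\sqrt{1+4a_0^2}} .
 \label{CT}
\end{equation}
Its rapidity obeys $\sinh\eta=2a_0\cos\omega_0t$, and its directional acceleration is $\alpha=\dot\eta=-A\sin\omega_0t$, with $A=2a_0\omega_0$. We write $\bar a=[|\alpha|]_\tau$. For any worldline, $\bar{\cal P}=\int d\Omega_{\rm II}\,[{\cal F}]_u$ denotes the total averaged power.

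\subsection{Positivity of the averaged power}

Ref.~\cite{Lin17} attributes the sign of $[{\cal F}]_u$ to the quantum inequalities. Such an argument cannot exclude a vanishing average, which is the possibility raised by the interference. We exclude it in two steps.

First, restoring the poles (\ref{FDR}) in (\ref{G}) gives
\[
 {\cal G}=\frac{\gamma\langle\hat Q(\tau)\hat Q(\tau')\rangle}{2\pi\kappa\kappa'}
 -\frac{\gamma}{4\pi^2}\int_0^\infty d\sigma\,K(\sigma)\left(\frac{1/\kappa'}{u-u(\tau'-\sigma)-i0}+\frac{1/\kappa}{u'-u(\tau-\sigma)+i0}\right).
\]
Integrate this against $g^*(u)g(u')$, where $g(u)=\int\tilde g(\omega)e^{i\omega u}d\omega$ and $\tilde g$ is smooth with compact support in $\omega>0$. The last term vanishes on closing the $u'$ contour in the upper half-plane, and the other interference term is its complex conjugate. The first term gives a squared norm.

Averaging over translations of $g$, we conclude that the real, even function
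\[
 \bar{\cal G}(\delta)=[{\cal G}(u+\delta,u)]_u
\]
has a Fourier transform $S(\omega)\ge0$ for $\omega\ne0$. We show below that $\bar{\cal G}=O(\delta^{-2})$, so $S$ is continuous and has no delta function at $\omega=0$. As $\bar{\cal G}$ is smooth,
\begin{equation}
 [{\cal F}]_u=-\bar{\cal G}''(0)=\frac1\pi\int_0^\infty d\omega\,\omega^2S(\omega).
\end{equation}
This is positive unless $\bar{\cal G}$ vanishes identically.

Second, let $\delta=u-u'\to\infty$, so that $\sigma_0=\tau-\tau'$ is of order $\delta$. The orbit is bounded, so $\rho(\tau-\sigma,\tau'-\sigma')=\delta+O(1+\sigma+\sigma')$. The exponential decay of $K$ allows us to expand under the integrals (\ref{C}) and (\ref{H}). With (\ref{Kprop}),
\begin{align*}
 C(\tau,\tau')&=\frac{2\gamma}{\pi\Omega_r^4}\left(\frac1{\sigma_0^2}-\frac1{\delta^2}\right)+O(\delta^{-3}),\\
 H(\tau,\tau')&=\frac1{\Omega_r^2}\left(\frac\kappa\delta-\frac1{\sigma_0}\right)-\frac{\kappa\,m(\tau')}{\delta^2}+\frac{2\gamma}{\Omega_r^4\sigma_0^2}+O(\delta^{-3}),
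\end{align*}
where $m(\tau)=\int_0^\infty K(\sigma)\Delta u\,d\sigma$. The same expansion holds for $H(\tau',\tau)$, with the signs of $\delta$ and $\sigma_0$ reversed.

In (\ref{G}) all terms containing $\sigma_0$ cancel. The term of order $1/\delta$ is proportional to $D(u)-D(u')$ and averages to zero. Also $\oint\Delta u\,d\tau=\sigma t_p$, so $[Dm]_u=2\gamma/\Omega_r^4$. Therefore
\begin{equation}
 \bar{\cal G}(\delta)=\frac{\gamma^2}{\pi^2\Omega_r^4\,\delta^2}\Big(1-[D(u+\delta)D(u)]_u\Big)+O(\delta^{-3}).
\end{equation}
The factor in parentheses is periodic in $\delta$. Since $D=d\tau/du$, its mean is $1-\tau_p^2/t_p^2$, which is positive by time dilation. Thus $\bar{\cal G}\not\equiv0$, and
\begin{equation}
 [{\cal F}]_u>0
\end{equation}
for every periodic worldline, every direction and every $0<\gamma<\Omega_r$.

\subsection{Unruh effect at high acceleration}
\label{SecFast}

Let $\epsilon=\Omega_r/\omega_0\to0$, and use units with $\omega_0=1$. In this subsection the implied constants depend only on the shape of the motion. In particular they are independent of $\gamma/\Omega_r$.

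By (\ref{Kprop}), and since $N$ is bounded and obeys (\ref{Nbound}), both $f_1$ and $\Omega_rf_0$ are $O(1)$. The vector ${\bf X}=(\Omega_r^2C_{QQ},\,\Omega_rC_{QP},\,C_{PP})$ then has a mean of order $1$ by (\ref{avg}), and $|\dot{\bf X}|\le c\,\epsilon\,(|{\bf X}|+1)$ by (\ref{mom}). Integrating over a period gives
\[
 \sup|{\bf X}-[{\bf X}]_\tau|\le c\,\epsilon\,\tau_p\,(\sup|{\bf X}|+1),
\]
so ${\bf X}-[{\bf X}]_\tau=O(\epsilon)$. Since $[C_{QP}]_\tau=0$, both $C_{QP}$ and $C_{PP}$ are $O(1)$. The first line of (\ref{mom}) then gives $\langle\hat Q^2\rangle=[\langle\hat Q^2\rangle]_\tau+O(1)$.

The integrand of (\ref{I}) is $O(1)$ for $\sigma\le1$, and $O(\sigma^{-2}\min(\sigma,1/\epsilon))$ for $\sigma\ge1$. Hence ${\cal I}=O(\ln(1/\epsilon))$. Restoring $\omega_0$, we have, uniformly in time and direction,
\begin{equation}
 {\cal F}=\frac{\gamma}{2\pi\kappa^4}\left\{b^2\,[\langle\hat Q^2\rangle]_\tau+O\!\left(\omega_0\ln\frac{\omega_0}{\Omega_r}\right)\right\}.
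 \label{fast}
\end{equation}
The first term is the Larmor pattern of a constant scalar charge. By (\ref{equip}) it is of order $\omega_0^3/\Omega_r^2$. Away from the zeros of $b$, everything else, including the interference, is smaller by a factor $O(\epsilon^2\ln(1/\epsilon))$.

Transforming to the rest frame gives $\int d\Omega_{\rm II}\,b^2/\kappa^3=\frac{4\pi}3a^2v^0$, where $a^2=a_\mu a^\mu$. So (\ref{equip}) and (\ref{fast}) yield
\begin{equation}
 \bar{\cal P}=\frac{2\gamma}{3}\,[a^2]_t\,\frac{T}{\Omega_r^2}\,\big(1+O(\Omega_r/\omega_0)\big).
 \label{fasttot}
\end{equation}
The total power is proportional to the temperature (\ref{T}) and grows as $\omega_0^3$. For the CT worldline $[a^2]_t=2a_0^2\omega_0^2$. A term of the form $a^2T/\Omega_r^2$ was found for uniform acceleration in Ref.~\cite{LH06}. Equation (\ref{fasttot}) shows that it governs every fast periodic motion.

\subsection{Suppression at low acceleration}

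Now let $\omega_0\to0$ at fixed $\gamma$ and $\Omega_r$. Then $h=O(\omega_0)$ and $N=O(\omega_0^2)$ uniformly, and each derivative brings another factor of $\omega_0$. Taylor's theorem and (\ref{Kprop}) give
\[
 C=\frac{2\gamma}{\pi\Omega_r^4}N+O(\omega_0^3),\qquad
 H=\frac{h}{\Omega_r^2}-\frac{2\gamma}{\Omega_r^4}\,\partial_{\tau'}h+O(\omega_0^3),
\]
where $\partial_{\tau'}h=\kappa\kappa'/(u-u')^2-1/(\tau-\tau')^2$. Hence
\begin{equation}
 {\cal G}=\frac{\gamma}{4\pi^2\Omega_r^2}\,\frac{D(u)-D(u')}{u-u'}
 +\frac{\gamma^2}{\pi^2\Omega_r^4}\left(\frac1{(u-u')^2}-\frac{D(u)D(u')}{\rho^2}\right)+O(\omega_0^3),
 \label{Gslow}
\end{equation}
and the remainder contributes $O(\omega_0^5)$ to ${\cal F}$. The first term gives
\begin{equation}
 {\cal F}=\frac{\gamma}{24\pi^2\Omega_r^2}\,\frac{d^3D}{du^3}+O(\omega_0^4).
 \label{slowinst}
\end{equation}
The Larmor term of (\ref{main}), which is of order $\omega_0^2$ here, has been cancelled completely.

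The leading term of (\ref{slowinst}) averages to zero, so the averaged power comes from the second term of (\ref{Gslow}). Let $j^\mu=\dot a^\mu-a^2v^\mu$, and let $\parallel$ and $\perp$ denote the components along and across the line of sight in the rest frame. The calculation in Appendix \ref{AppSlow} gives
\begin{equation}
 [{\cal F}]_u=\frac{\gamma^2}{180\pi^2\Omega_r^4}
 \left[\frac{j_\perp^2+7j_\parallel^2-18\,j_\parallel a_\perp^2+\frac{27}2a_\perp^4}{\kappa^4}\right]_u+O(\omega_0^5).
 \label{slowang}
\end{equation}
The numerator is a positive definite form in $j_\perp$, $j_\parallel$ and $a_\perp^2$. For linear motion the integral over directions is
\begin{equation}
 \bar{\cal P}=\frac{\gamma^2}{15\pi\Omega_r^4}\left[\dot\alpha^2+\tfrac83\alpha^4\right]_t+O(\omega_0^5).
 \label{slowlin}
\end{equation}
On the CT worldline this becomes, for any $a_0$,
\begin{equation}
 \bar{\cal P}=\frac{2\gamma^2\omega_0^4}{15\pi\Omega_r^4}\,a_0^2\,(1+11a_0^2)+O(\omega_0^5).
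 \label{slowCT}
\end{equation}
At fixed $a_0$, interference thus suppresses the power, relative to the Larmor term, by a factor of order $\gamma\omega_0^2/\Omega_r^3$.

As a check, a slow detector should act as a contact interaction $g\Phi^2/2$ with $g=\lambda_0^2/\Omega_r^2$, like the small bodies of Refs.~\cite{KN99, MGK13}. At order $a_0^2$ the golden rule for pair emission gives the power
\[
 \frac{g^2a_0^2}{48\pi^3\omega_0}\int_0^{\omega_0}dk\,kk'(k^2+k'^2)=\frac{g^2a_0^2\omega_0^4}{480\pi^3},\qquad k'=\omega_0-k,
\]
in agreement with (\ref{slowCT}).

\subsection{Negative radiated power}

Consider any linear oscillation, with $v^\mu=(\cosh\eta,0,0,\sinh\eta)$. Then $\kappa=\cosh\eta-\cos\theta\sinh\eta$ is non-constant at every angle $\theta$. So $d^3D/du^3$ has zero mean without vanishing identically. By (\ref{slowinst}), at sufficiently low acceleration every fixed observer sees negative power in each cycle.

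At high acceleration, (\ref{fast}) allows negative power only near the zeros of $b$. For each $\tau$, $b$ vanishes on the cone $\cos\theta=\tanh\eta(\tau)$, where the Larmor radiation has its blind spot. Let ${\cal F}_\perp(\tau)$ be the power emitted at $\tau$ into this cone. There $\kappa=1/\cosh\eta$, and
\[
 \Delta u/\kappa=\xi\equiv-v_\mu(\tau)\big(z^\mu(\tau)-z^\mu(\tau-\sigma)\big).
\]
Formula (\ref{main}) reduces to
\[
 \kappa^4{\cal F}_\perp=\frac\gamma{2\pi}\left(C_{PP}-\frac1\pi\int_0^\infty d\sigma\,K'(\sigma)\,(\sigma^{-2}-\xi^{-2})\right).
\]
Averaging and using (\ref{avg}), we obtain the exact sum rule
\begin{equation}
 \left[\kappa^4{\cal F}_\perp\right]_\tau=-\frac{\gamma}{2\pi^2}\int_0^\infty d\sigma\,K'(\sigma)\left[\frac1{\rho^2}-\frac1{\xi^2}\right]_\tau .
 \label{sumrule}
\end{equation}

The reversed Cauchy-Schwarz inequality gives $\xi\ge\rho$. Equality does not hold identically, since $\xi=\rho\cosh\eta$ at $\sigma=\tau_p$. Also $|K'-1|\le\min(3\Omega_r\sigma,2)$. As $\omega_0/\Omega_r\to\infty$, therefore,
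\begin{equation}
 \left[\kappa^4{\cal F}_\perp\right]_\tau=-\frac\gamma{2\pi}\left\{T_\perp+O\!\left(\Omega_r\ln\frac{\omega_0}{\Omega_r}\right)\right\},\qquad
 T_\perp\equiv\frac1\pi\int_0^\infty d\sigma\left[\frac1{\rho^2}-\frac1{\xi^2}\right]_\tau>0 .
\end{equation}
Since $T_\perp\propto\omega_0$, every linear oscillation radiates negative power once it is fast enough.

On the CT worldline both $T$ and $T_\perp$ approach the Unruh temperature. Let $a_0\to\infty$ at fixed $A$, and put $\sinh\eta_0=2a_0$. Then
\[
 A^2\ge\dot\eta^2=A^2\left(1-\frac{\sinh^2\eta}{\sinh^2\eta_0}\right)\ge A^2\left(1-e^{-2(\eta_0-|\eta|)}\right).
\]
For any fixed $\Lambda$, the proper time per cycle spent at $|\eta|>\eta_0-\Lambda$ stays bounded, whereas $\tau_p\ge4\eta_0/A\to\infty$. Hence $\bar a\to A$, and at fixed $\sigma$ the averages tend to their values for uniform acceleration:
\[
 [\rho^{-2}]_\tau\to\frac{A^2}{4\sinh^2(A\sigma/2)},\qquad [\xi^{-2}]_\tau\to\frac{A^2}{\sinh^2A\sigma}.
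\]
The difference of these limits is $A^2/(4\cosh^2(A\sigma/2))$. The bounds $\sigma\le\rho\le\xi\le A^{-1}\sinh A\sigma$ justify dominated convergence. Thus
\begin{equation}
 \frac{2\pi T}{\bar a}\to1,\qquad \frac{2\pi T_\perp}{\bar a}\to1 .
 \label{TU}
\end{equation}

The same limit can be taken in (\ref{sumrule}) at arbitrary $\gamma$, $\Omega_r$ and $A$. Inserting $K'(\sigma)=\frac2\pi\int_0^\infty\omega\,{\rm Im}\,\chi\,\cos\omega\sigma\,d\omega$ gives
\begin{equation}
 \left[\kappa^4{\cal F}_\perp\right]_\tau\to-\frac{\gamma}{2\pi^2}\int_0^\infty d\omega\,\frac{\omega^2\,{\rm Im}\,\chi(\omega)}{\sinh(\omega/2T_U)}<0,\qquad T_U=\frac A{2\pi}.
\end{equation}
In the ultrarelativistic limit the negative power on the blind cone is therefore itself a measure of the Unruh temperature.

\section{High harmonics}
\label{SecHHG}

Consider the CT worldline observed at $\theta=0$. With $u=t-z^3$ and $w=t+z^3$, Eq.~(\ref{CT}) becomes $(1-V)\tan(\omega_0w/2)=(1+V)\tan(\omega_0u/2)$. Since $d\tau^2=du\,dw$,
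\begin{equation}
 \kappa^2=\frac{du}{dw}=\frac{\cosh\beta-\cos\omega_0u}{\sinh\beta},\qquad
 \beta\equiv\ln\frac1V=\frac12\ln\left(1+\frac1{4a_0^2}\right).
 \label{kappaCT}
\end{equation}
The Doppler factor is singular at the complex time $\omega_0u=i\beta$.

In Appendix \ref{AppTail} we prove that ${\cal F}$ is holomorphic for $|{\rm Im}\,\omega_0u|<\beta$, and that the continuation of $\langle\hat Q^2\rangle$ has a finite limit $Q_*^2$ at $\omega_0u=i\beta$. We also show that, with $\zeta=Ve^{-i\omega_0u}$ and uniformly for $0\le{\rm Im}\,\omega_0u<\beta$,
\begin{equation}
 {\cal F}=\frac\gamma{2\pi}\left\{-\frac{\omega_0^2Q_*^2}{4(1-\zeta)^3}+\frac{3i\omega_0}{4\pi(1-\zeta)^{5/2}}
 +O\!\left(\frac{1+\ln^2|1-\zeta|}{|1-\zeta|^2}\right)\right\}.
 \label{sing}
\end{equation}

The harmonics in ${\cal F}=\sum_n{\cal F}_ne^{-in\omega_0u}$ now follow by singularity analysis \cite{FO90}. Shift the Fourier integral to ${\rm Im}\,\omega_0u=\beta-1/n$. On this line the remainder in (\ref{sing}) contributes $O(V^nn\ln^2n)$. The coefficient of $\zeta^n$ in $(1-\zeta)^{-k}$ is $n^{k-1}/\Gamma(k)+O(n^{k-2})$. Hence, as $n\to\infty$ with all other parameters fixed,
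\begin{equation}
 {\cal F}_n=\frac{\gamma}{2\pi}\,V^n\left\{-\frac{\omega_0^2Q_*^2}{8}\,n^2+\frac{i\omega_0}{\pi^{3/2}}\,n^{3/2}+O(n\ln^2n)\right\}.
 \label{tail}
\end{equation}

The second coefficient never vanishes. Whatever the value of $Q_*^2$, the spectrum therefore decays as $e^{-\omega/T_B'}$ times a power of $\omega=n\omega_0$, with $T_B'=\omega_0/\beta$ exactly. Removing the blue shift $\sqrt{(1+V)/(1-V)}$, as in Ref.~\cite{Lin17}, gives
\begin{equation}
 T_B=\frac{2\omega_0}{\left(2a_0+\sqrt{1+4a_0^2}\right)\ln\left(1+1/(4a_0^2)\right)} .
 \label{TB}
\end{equation}
To compare this with $\bar a=4\eta_0/\tau_p$, we use the standard expansion of the complete elliptic integral,
\[
 \frac{\omega_0\tau_p}4=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1+4a_0^2\cos^2\phi}}=\frac{\ln8a_0}{2a_0}\left(1+O(a_0^{-2})\right).
\]
It gives
\begin{equation}
 \frac{T_B}{\bar a}=\frac{\ln8a_0}{\ln4a_0}\left(1+O(a_0^{-2})\right)\to1\qquad(a_0\to\infty).
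\end{equation}

This establishes the limit suggested in Ref.~\cite{Lin17}, with $T_B$ understood as the true decay constant of the tail. It also shows that the tail is not thermal. The temperature (\ref{TB}) is fixed by the Doppler factor alone, for all $\gamma$ and $\Omega_r$, and the prefactor grows at most as $\omega^2$, whereas the black-body law requires $\omega^3$. The Unruh effect enters through the amplitude instead. At high acceleration we show in Appendix \ref{AppTail} that $Q_*^2=(T/\Omega_r^2)(1+O(\Omega_r/\omega_0))$.

The different prefactor biases a black-body fit. For $a_0=4$, Eq.~(\ref{TB}) gives $T_B\approx1.25\,\bar a$. The fit in Ref.~\cite{Lin17} used $500\le n\le1500$. Matching $n^3e^{-\beta'n}$ to $n^2e^{-\beta n}$ at the two ends of this interval gives $\beta'=\beta+10^{-3}\ln3$, and an apparent temperature $1.09\,\bar a$. This rough estimate is close to the reported $1.08\,\bar a$.

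\section{Summary}
\label{SecSum}

We derived a cutoff-free formula, Eq.~(\ref{main}), for the late-time power radiated by a harmonic-oscillator UD detector on any periodic worldline. Interference never cancels the averaged power in any direction, because time dilation leaves a long-time tail in the field correlator. At low acceleration the averaged power is of order $\gamma^2\omega_0^4/\Omega_r^4$. At high acceleration it is of order $\gamma\omega_0^3/\Omega_r^2$ and is proportional to the temperature (\ref{T}). For linear motion, negative power occurs in both regimes.

On the ultrarelativistic CT worldline, both the Larmor-like power and the negative power on the blind cone are governed by the Unruh temperature $\bar a/2\pi$. The slope of the high-harmonic tail tends instead to $\bar a$, and is kinematic in origin.

We have treated the worldline as prescribed and have not revisited the down conversion or the squeezing studied in Ref.~\cite{Lin17}. We have also not shown that negative power occurs at every intermediate frequency. The sum rule (\ref{sumrule}) holds there, but its sign is not evident because $K'$ oscillates.

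\appendix

\section{Angular distribution at low acceleration}
\label{AppSlow}

Fix ${\bf n}$ and parametrize the worldline by $u$. In this appendix a prime means $d/du$, and $\simeq$ means equality up to the derivative of a periodic function. Let $w=z^0+{\bf n}\cdot{\bf z}$, and let ${\bf y}$ be the part of ${\bf z}$ orthogonal to ${\bf n}$, so that $D^2=w'-|{\bf y}'|^2$. Take two points $u\pm\delta/2$, and let $\{f\}$ be the mean of $f$ between them. Then
\begin{equation}
 \rho^2/\delta^2=\{D^2\}+\left(\{|{\bf y}'|^2\}-|\{{\bf y}'\}|^2\right).
\end{equation}
Put $\mu=\kappa'/\kappa$, $U=\kappa''/\kappa=\mu'+\mu^2$, ${\bf q}=\kappa{\bf y}''$ and $\kappa_\pm=\kappa(u\pm\delta/2)$.

As a function of the upper endpoint, $\psi=\kappa_+\kappa_-\delta\,\{D^2\}$ solves $\psi''=U\psi$, with $\psi=0$ and $\psi'=1$ at the lower endpoint. Iterating this equation gives the first line below, and direct Taylor expansion gives the second:
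\begin{align*}
 \kappa_+\kappa_-\{D^2\}&=1+\frac U6\,\delta^2+\left(\frac{U^2}{120}+\frac{U''}{240}\right)\delta^4+O(\delta^6),\\
 \{|{\bf y}'|^2\}-|\{{\bf y}'\}|^2&=\frac{|{\bf y}''|^2}{12}\,\delta^2+\left(\frac{|{\bf y}'''|^2}{720}+\frac{{\bf y}''\cdot{\bf y}''''}{240}\right)\delta^4+O(\delta^6).
\end{align*}
We also have
\[
 \kappa_+\kappa_-=\kappa^2\left(1+\tfrac14\mu'\delta^2\right)+O(\delta^4),\qquad
 \kappa{\bf y}'''={\bf q}'-\mu{\bf q},\qquad
 \kappa{\bf y}''''={\bf q}''-2\mu{\bf q}'+(\mu^2-\mu'){\bf q}.
\]
Thus $\kappa_+\kappa_-\rho^2/\delta^2=1+r_2\delta^2+r_4\delta^4+O(\delta^6)$, with $r_2=U/6+q^2/12$. Using ${\bf q}\cdot{\bf q}''\simeq-|{\bf q}'|^2$ and $2\mu\,{\bf q}\cdot{\bf q}'\simeq-\mu'q^2$,
\[
 r_4\simeq\frac{U^2}{120}-\frac{|{\bf q}'|^2}{360}+q^2\left(\frac{\mu^2}{180}+\frac{\mu'}{45}\right)
 \simeq\frac{U^2}{120}-\frac{|{\bf q}'+2\mu{\bf q}|^2}{360}+\frac{Uq^2}{60}.
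\]
The expression in parentheses in (\ref{Gslow}) is $r_2+(r_4-r_2^2)\delta^2+O(\delta^4)$. The mixed derivative with respect to the two endpoints is $\frac14\partial_u^2-\partial_\delta^2$. At $\delta=0$ it yields, up to a total derivative,
\begin{equation}
 2(r_2^2-r_4)\simeq\frac1{180}\left(|{\bf q}'+2\mu{\bf q}|^2+7U^2+4Uq^2+\tfrac52q^4\right).
 \label{quad}
\end{equation}

To pass to the rest frame, let $\ell=(1,{\bf n})/\kappa=v+\hat n$, where $\hat n$ is the unit vector along the line of sight in that frame. For a vector $f$ orthogonal to $v$, put $f_\parallel=\ell\cdot f$. Let ${\bf f}_\perp$ be the ${\bf y}$-component of $f+f_\parallel v$. This last vector is orthogonal to $\ell$, so $|{\bf f}_\perp|^2=f^2-f_\parallel^2$.

In particular $b=-a_\parallel$ and ${\bf a}_\perp=\ddot{\bf y}-b\dot{\bf y}$. Differentiating gives $\dot b=a_\perp^2-j_\parallel$ and $\dot{\bf a}_\perp+b\,{\bf a}_\perp={\bf j}_\perp$. Therefore
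\[
 {\bf q}=\frac{{\bf a}_\perp}{\kappa},\qquad {\bf q}'+2\mu{\bf q}=\frac{{\bf j}_\perp}{\kappa^2},\qquad U=\frac{a_\perp^2-j_\parallel}{\kappa^2}.
\]
Substituting these in (\ref{quad}) proves (\ref{slowang}).

For the total power, use $du=\kappa\,d\tau$ and $1/\kappa=v^0+\hat n^0$, and note that $d\Omega_{\rm II}/\kappa^2$ is the solid angle in the rest frame. The rest-frame angular mean of $1/\kappa$ times the numerator of (\ref{slowang}) is
\[
 \left(3j^2+\tfrac{36}5a^4\right)v^0-\tfrac{24}5a^2j^0+\tfrac{12}5(a\cdot j)\,a^0 .
\]
Adding $\frac{24}5$ times the total derivative $\frac d{d\tau}(a^2a^0)=2(a\cdot j)a^0+a^2j^0+a^4v^0$ gives
\begin{equation}
 \bar{\cal P}=\frac{\gamma^2}{15\pi\Omega_r^4\,t_p}\oint d\tau\left((j^2+4a^4)\,v^0+4(a\cdot j)\,a^0\right)+O(\omega_0^5).
\end{equation}
For linear motion $j^2=\dot\alpha^2$, and the last term is $4\alpha^2\dot\alpha\sinh\eta\simeq-\frac43\alpha^4\cosh\eta$. This proves (\ref{slowlin}).

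\section{Continuation to complex retarded time}
\label{AppTail}

Set $\omega_0=1$ and $u=x+iy$. Below, $c$ denotes positive constants independent of $u$.

\subsection{Analyticity}

From (\ref{kappaCT}),
\begin{equation}
 \kappa^2\sinh\beta=\cosh\beta-\cos x\cosh y+i\sin x\sinh y .
 \label{kxy}
\end{equation}
In the strip $|y|<\beta$ this has positive real part. So $D$ is holomorphic there, with $|\arg D|<\pi/4$, and so are $\tau=\int_0^uD$ and $w=\int_0^uD^2$.

Let $\{f\}$ be the mean of $f$ on the straight segment from $u_1$ to $u_2$. Then $\tau_1-\tau_2=\{D\}(u_1-u_2)$ and
\begin{equation}
 N=\frac1{(u_1-u_2)^2}\left(\frac1{\{D\}^2}-\frac1{\{D^2\}}\right),\qquad
 \left|\{D^2\}-\{D\}^2\right|\le|u_1-u_2|^2\max|\partial_uD|^2,
 \label{Nseg}
\end{equation}
where the maximum is over the segment. Both means have positive real part. Hence $N$, $h$ and the integrand of (\ref{I}) are holomorphic when both points lie in the strip, including on the diagonal.

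If one of the two points is real, half of the segment lies in $|y|\le\beta/2$, so both real parts exceed a positive constant. Using the second relation in (\ref{Nseg}) when $|u_1-u_2|\le\beta/2$, we get
\begin{equation}
 |N|\le\frac{c}{1+|u_1-u_2|^2}\qquad\text{if $u_1$ or $u_2$ is real.}
 \label{N1}
\end{equation}

Write each $\sigma$-integral as an integral over $\tau_1=\tau-\sigma$. Let the corresponding $u_1$ run along the real axis from $-\infty$ to $x$, and then vertically to $u$. The function $K$ is entire, and it decays exponentially on the real leg. Therefore $C_{QQ}$, $C_{QP}$, $C_{PP}$, $f_0$, $f_1$, ${\cal I}$ and ${\cal F}$ are holomorphic in the strip. They remain periodic and continue to obey (\ref{main}) and (\ref{mom}).

\subsection{Correlators near the singular point}

Take $|x|\le\pi$ and $0\le y<\beta$. Put $d=|u-i\beta|$, $d_k=|u_k-i\beta|$ and $L=1+|\ln d|$. In this rectangle $|\kappa|^2$ is bounded above and below by multiples of $d$, and $|\partial_uD|\le c\,d^{-3/2}$.

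Let $u_1$ and $u_2$ both lie on the vertical leg, with $d_1\ge d_2$. By (\ref{kxy}), $D^2$ stays in a single quadrant there. So $|\{D^2\}|$ and $|\{D\}|^2$ are both at least $c/d_1$. We use the first relation in (\ref{Nseg}) directly if $|u_1-u_2|\ge d_1/2$, and together with the second otherwise. In both cases
\begin{equation}
 |N|\le c/\max(d_1,d_2).
 \label{N2}
\end{equation}

On the vertical leg we also have
\[
 |d\tau_k|\le c\,d_k^{-1/2}dy_k,\qquad |K(\tau-\tau_k)|\le c\,d_k^{1/2},\qquad |K'(\tau-\tau_k)|\le c,\qquad d_k\ge\max(d,\beta-y_k).
\]
When both points are on this leg, the integrands of $C_{QQ}$, $C_{QP}$ and $C_{PP}$ with respect to $dy_1dy_2$ are thus bounded by multiples of $(d_1d_2)^{-1/2}$, $(d_1d_2)^{-3/4}$ and $(d_1d_2)^{-1}$, respectively. The integrand of $f_0$ is bounded by $c/d_1$. The parts involving the real leg are $O(1)$ by (\ref{N1}). Hence
\[
 C_{QQ}=O(1),\qquad C_{QP}=O(1),\qquad C_{PP}=O(L^2),\qquad f_0=O(L).
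\]

By (\ref{mom}), $dC_{QP}/du=O(d^{-1/2}L^2)$, which is integrable up to $i\beta$. So $C_{QP}$ and $\langle\hat Q^2\rangle$ have limits $Y_*$ and $Q_*^2$ there. With $s=\tau(u)-\tau(i\beta)$, which is of order $d^{1/2}$,
\begin{equation}
 C_{QP}=Y_*+O(|s|L^2),\qquad \langle\hat Q^2\rangle=Q_*^2+2Y_*s+O(|s|^2L^2).
 \label{Qstar}
\end{equation}

To evaluate $Q_*^2$ at high acceleration, take $x=0$ and $\tau_*=\tau(i\beta)$. We have $K(\tau_*+\sigma)=J(\tau_*)K(\sigma)+K(\tau_*)K'(\sigma)$. So the part of $C_{QQ}(i\beta)$ with both points on the real leg is
\[
 J(\tau_*)^2\,C_{QQ}(0)+2J(\tau_*)K(\tau_*)\,C_{QP}(0)+K(\tau_*)^2\,C_{PP}(0).
\]
Since $J(\tau_*)=1+O(\epsilon^2)$, this equals $C_{QQ}(0)+O(1)$ by the estimates of Section \ref{SecFast}. The other parts are $O(\gamma/\Omega_r)$ by (\ref{Kprop}), (\ref{N1}) and (\ref{N2}). With (\ref{equip}) we obtain $Q_*^2=(T/\Omega_r^2)(1+O(\epsilon))$.

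\subsection{The interference integral}

When $d$ is bounded away from zero, $D$ and its derivatives are bounded along the path, and $|\{D\}|\ge c$. Then ${\cal I}=O(1)$.

Near $i\beta$, $\kappa^2$ has a simple zero. So $u=\Psi(s^2)$, where $\Psi$ is holomorphic near $0$ and $\Psi'(0)\ne0$. Nearby points of the strip correspond to values of $s$ in a sector of opening less than $2\pi/3$. Choose a small fixed $s_0$ in this sector, on the image of the imaginary $u$-axis. Deform the path in (\ref{I}) into a fixed path ending at $s_0$, followed by the straight segment from $s_0$ to $s$. The fixed part contributes $O(1)$ as $s\to0$, since $\kappa^2$ and $b\kappa^2$ are bounded.

For $s_1$ on the segment, put $\sigma=s-s_1$ and $p=s+s_1$. The sector condition gives $|p|\ge c(|s|+|s_1|)$. With $\nu=\Psi''(s^2)/\Psi'(s^2)$, we have $b=1/s+2\nu s$ and
\[
 \frac{\kappa^2\sigma^2}{(\Delta u)^2}=\frac{4s^2}{p^2}\left(1+\nu\sigma p+O(\sigma^2p^2)\right),\qquad
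 1-b\sigma=\frac{s_1}s-2\nu s\sigma .
\]
In the product of these two expressions, the terms linear in $\nu$ contain the factor $ps_1-2s^2=-\sigma(s_1+2s)$. Therefore
\[
 \frac{\kappa^2\sigma^2(1-b\sigma)}{(\Delta u)^2}=\frac{4ss_1}{p^2}+O(\sigma^2)=1-\frac{\sigma^2}{p^2}+O(\sigma^2).
\]
Since $K'=1+O(\sigma)$ and $K-\sigma K'=O(\sigma^2)$, the integrand of (\ref{I}) is $p^{-2}+O(|p|^{-1})$. Integrating over $s_1$ gives
\begin{equation}
 {\cal I}=-\frac1{2s}+O(L).
\end{equation}

Insert this and (\ref{Qstar}) in (\ref{main}). The terms with $Y_*$ cancel, leaving
\begin{equation}
 {\cal F}=\frac\gamma{2\pi\kappa^4}\left(\frac{Q_*^2}{s^2}+\frac3{2\pi s}+O(L^2)\right).
\end{equation}
Finally, (\ref{kappaCT}) gives $\kappa^2=(1-\zeta)(1+O(d))$ and $\dot\kappa=\sin u/(2\sinh\beta)=i/2+O(d)$. So $1/s=\frac i2(1-\zeta)^{-1/2}(1+O(d))$, with the principal branch because ${\rm Re}\,\kappa>0$. This proves (\ref{sing}).

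\begin{thebibliography}{99}

\bibitem{Un76} W.~G.~Unruh, \emph{Notes on black-hole evaporation}, Phys. Rev. D {\bf 14} (1976) 870.

\bibitem{CT99} P.~Chen and T.~Tajima, \emph{Testing Unruh radiation with ultraintense lasers}, Phys. Rev. Lett. {\bf 83} (1999) 256.

\bibitem{SSH06} R.~Sch\"utzhold, G.~Schaller and D.~Habs, \emph{Signatures of the Unruh effect from electrons accelerated by ultrastrong laser fields}, Phys. Rev. Lett. {\bf 97} (2006) 121302.

\bibitem{Gr86} P.~G.~Grove, \emph{On an inertial observer's interpretation of the detection of radiation by linearly accelerated particle detectors}, Class. Quant. Grav. {\bf 3} (1986) 801.

\bibitem{RSG91} D.~J.~Raine, D.~W.~Sciama and P.~G.~Grove, \emph{Does a uniformly accelerated quantum oscillator radiate?}, Proc. R. Soc. Lond. A {\bf 435} (1991) 205.

\bibitem{HH19} J.-T.~Hsiang and B.~L.~Hu, \emph{Atom-field interaction: from vacuum fluctuations to quantum radiation and quantum dissipation/radiation reaction}, arXiv:1910.11527.

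\bibitem{LH06} S.-Y.~Lin and B.~L.~Hu, \emph{Accelerated detector-quantum field correlations: from vacuum fluctuations to radiation flux}, Phys. Rev. D {\bf 73} (2006) 124018, gr-qc/0507054.

\bibitem{IYZ13} S.~Iso, K.~Yamamoto and S.~Zhang, \emph{On the cancellation mechanism of radiation from the Unruh detector}, arXiv:1301.7543.

\bibitem{Iso17} S.~Iso, N.~Oshita, R.~Tatsukawa, K.~Yamamoto and S.~Zhang, \emph{Quantum radiation produced by the entanglement of quantum fields}, arXiv:1610.08158.

\bibitem{Lin17} S.-Y.~Lin, \emph{Quantum radiation by an Unruh-DeWitt detector in oscillatory motion}, arXiv:1709.08506; see also arXiv:1601.07006.

\bibitem{DLMH13} J.~Doukas, S.-Y.~Lin, B.~L.~Hu and R.~B.~Mann, \emph{Unruh effect under non-equilibrium conditions: oscillatory motion of an Unruh-DeWitt detector}, JHEP {\bf 11} (2013) 119, arXiv:1307.4360.

\bibitem{WGBT26} C.~H.-T.~Wang, G.~Gregori, R.~Bingham and A.~Tarras, \emph{Detecting the Unruh effect with Landau levels at a magnetically stabilized laser node}, arXiv:2612.04303.

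\bibitem{LH26} S.-Y.~Lin and B.~L.~Hu, \emph{Relativistic single-electron wavepacket in quantum electromagnetic fields II: quantum radiation emitted by a uniformly accelerated electron}, arXiv:2604.09456.

\bibitem{KN99} O.~Kenneth and S.~Nussinov, \emph{Small object limit of Casimir effect and the sign of the Casimir force}, hep-th/9912291.

\bibitem{MGK13} M.~F.~Maghrebi, R.~Golestanian and M.~Kardar, \emph{A scattering approach to the dynamical Casimir effect}, arXiv:1210.1842.

\bibitem{MIM18} R.~de~Melo~e~Souza, F.~Impens and P.~A.~Maia~Neto, \emph{Microscopic dynamical Casimir effect}, arXiv:1803.02439.

\bibitem{FJO19} C.~D.~Fosco, D.~R.~Junior and L.~E.~Oxman, \emph{Quantum effects due to a moving Dirichlet point}, arXiv:1910.12737.

\bibitem{LS06} J.~Louko and A.~Satz, \emph{How often does the Unruh-DeWitt detector click? Regularisation by a spatial profile}, Class. Quant. Grav. {\bf 23} (2006) 6321, gr-qc/0606067.

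\bibitem{OM07} N.~Obadia and M.~Milgrom, \emph{Unruh effect for general trajectories}, Phys. Rev. D {\bf 75} (2007) 065006, gr-qc/0701130.

\bibitem{FO90} P.~Flajolet and A.~Odlyzko, \emph{Singularity analysis of generating functions}, SIAM J. Discrete Math. {\bf 3} (1990) 216.

\end{thebibliography}

\end{document}
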